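\documentclass[12pt]{amsart}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\newtheorem{rems}[thm]{Remarks}

\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Tr}{\operatorname{Tr}}

\begin{document}

\title{Euclidean domains with the same heat content}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the heat content does not determine a bounded Euclidean domain in any dimension $n\geq2$, even when the Dirichlet and Neumann spectra are also known. The planar examples are simply connected polygons. In every dimension $n\geq4$ we also construct noncongruent strictly convex real analytic domains with the same heat content, continuous families of real analytic domains along which the heat content is constant, and nonhomeomorphic domains with the same heat content. The convex examples have the same chord length distribution as well. The constructions adapt the Sunada method and the comparison of orbit spaces that underlies the torus action method.
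\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\noindent Since the discovery of isospectral plane domains \cite{GWW}, it has been natural to ask whether some other measurement determines a domain, either alone or together with the eigenvalues. Gordon, Herbrich and Webb \cite{GHW} showed that the maps behind the two main constructions of isospectral manifolds preserve more than the Laplacian. They also respect boundary values, and therefore preserve Steklov and Robin spectra. In this article we apply the same principle to a different piece of data, the constant function. This settles the inverse problem for the heat content of Euclidean domains.

\subsection{The heat content problem}
A \emph{domain} is a bounded connected open subset of $\R^n$. Let $\Delta=\sum\partial_i^2$, and let $\Delta_\Omega$ be its Dirichlet realization on an open set $\Omega$. The \emph{heat content} of a bounded open set $\Omega$ is
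\begin{equation}\label{eq.Q}
Q_\Omega(t)=\langle e^{t\Delta_\Omega}\one,\one\rangle_{L^2(\Omega)}
=\sum_{j\geq1}e^{-\lambda_jt}\Big(\int_\Omega\varphi_j\Big)^2,\qquad t>0,
\end{equation}
where the $\varphi_j$ are orthonormal eigenfunctions of $-\Delta_\Omega$ with eigenvalues $\lambda_1\leq\lambda_2\leq\cdots$. It is the heat remaining at time $t$ in a body of initial temperature one whose boundary is held at zero. Knowing $Q_\Omega$ amounts to knowing the volume and the law of the exit time of Brownian motion from a uniformly chosen starting point. Its integral over $(0,\infty)$ is the torsional rigidity. See \cite{MM1} for the relation between heat content, exit time moments and eigenvalues. We call two domains \emph{isoheat} if their heat contents agree for all $t$.

The analogue of Kac's question has two forms.
\begin{enumerate}
\item Are isoheat domains congruent?
\item Are domains that are both isoheat and isospectral congruent?
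\end{enumerate}

The earlier results for domains point in the positive direction. The small time expansion of $Q_\Omega$ gives the volume, the boundary area and a sequence of curvature integrals \cite{vdBG,vdBLG}; for a smooth plane domain it gives the number of boundary components. Balls are determined by their heat content, by the equality case of Saint-Venant's inequality. Meyerson and McDonald \cite{MeM} proved that triangles are determined among triangles. Van den Berg, Dryden and Kappeler \cite{vdBDK} gave examples of isospectral planar sets that the heat content tells apart. Working with graph models of isospectral polygons, McDonald and Meyers \cite{MM2} and Colladay, Kaganovskiy and McDonald \cite{CKM} used heat content and torsional rigidity for the same purpose.

For abstract manifolds with boundary there are easy counterexamples, because a finite Riemannian covering multiplies the heat content by its degree; see Gilkey \cite{Gi}. This is of no use in $\R^n$. Two domains that cover the same manifold are images of its developing map, and so are congruent. We know of no earlier pair of noncongruent isoheat domains.

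We answer both questions in the negative. Our first method refines Sunada's technique \cite{Su} and gives:
\begin{itemize}
\item In every dimension $n\geq2$, noncongruent polyhedral domains, homeomorphic to balls, that are isoheat, Dirichlet isospectral and Neumann isospectral (Theorem~\ref{thm.polygons}).
\end{itemize}
Our second method compares orbit spaces of a rotation group. In every dimension $n\geq4$ it gives:
\begin{itemize}
\item Noncongruent isoheat strictly convex domains with real analytic boundary, arbitrarily close to a ball, that are not Dirichlet isospectral (Theorem~\ref{thm.convex});
\item Families of mutually isoheat, pairwise noncongruent domains with real analytic boundary, depending on $n-3$ real parameters (Theorem~\ref{thm.family});
\item Isoheat domains with real analytic boundary that have different numbers of boundary components (Theorem~\ref{thm.top}).
\end{itemize}

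Strictly convex analytic plane domains with equal spectra were recently found for the Steklov problem by Hu, Shi and Tang \cite{HST}, and for the Neumann--Poincar\'e operator by Ammari and Colbrook \cite{AC}. Those problems have a conformal flexibility that the heat equation lacks. We do not know whether smooth or convex isoheat pairs exist in dimensions two and three.

\subsection{Other invariants}
Blaschke asked whether a convex body is determined by the distribution of the lengths of its chords. Mallows and Clark \cite{MC} found two convex polygons for which it is not. Our convex domains are counterexamples with real analytic boundary and positive curvature (Theorem~\ref{thm.chords}).

\bigskip
Sections~\ref{sec.sunada} and~\ref{sec.rotation} develop the two methods, and Section~\ref{sec.examples} contains the examples. Distance and chord length distributions are treated in Section~\ref{sec.chords}.

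\section{The Sunada method}\label{sec.sunada}

\noindent We use Sunada's method in the form of transplantation, due to Buser and B\'erard \cite{Bu,Be}, and in the setting of \cite{BCDS}.

\begin{defn}
A \emph{gluing pattern} on a finite set $X$ is a triple $g=(g_1,g_2,g_3)$ of involutions of $X$ whose graph is a tree. The graph has vertex set $X$ and one edge of color $i$ for each transposition of $g_i$. A \emph{checkerboard function} for $g$ is a map $c\colon X\to\{\pm1\}$ such that $c(g_ix)=-c(x)$ whenever $g_ix\neq x$.
\end{defn}

Let $\tau$ be a triangle with vertices $A_1,A_2,A_3$ and opposite sides $s_1,s_2,s_3$. Take one copy of $\tau$ for each $x\in X$, and glue the copies $x$ and $g_ix$ along $s_i$ whenever they are distinct. The result is a triangulated closed disk. It maps to the plane, isometrically on each tile, so that adjacent tiles are mirror images. If this map is injective, we say that $(g,\tau)$ is \emph{embedded} and write $\Omega(g,\tau)$ for the interior of the image.

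Let $P_i$ be the permutation matrix of $g_i$ on $\R^X$. Primes refer to a second pattern $g'$ on the same set. The first assertion below is the classical one; the second is what we add.

\begin{thm}[Transplantation and heat content]\label{thm.sunada}
Suppose that $(g,\tau)$ and $(g',\tau)$ are embedded and that $T$ is an orthogonal matrix with $TP_i=P_i'T$ for $i=1,2,3$. Then $\Omega=\Omega(g,\tau)$ and $\Omega'=\Omega(g',\tau)$ are Dirichlet and Neumann isospectral. If moreover $Tc=c'$ for checkerboard functions $c$ and $c'$ of the two patterns, then $\Omega$ and $\Omega'$ are isoheat.
\end{thm}

\begin{proof}
Restriction to the tiles identifies $L^2(\Omega)$ with $L^2(\tau;\R^X)$. Let $S_i$ be the matrix obtained from $P_i$ by changing each diagonal entry $1$ to $-1$. A function that is $H^1$ on each tile belongs to $H^1(\Omega)$ exactly when its traces match on the glued sides. It belongs to $H^1_0(\Omega)$ exactly when, in addition, its traces vanish on the other sides. Hence
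\begin{align*}
H^1(\Omega)&=\{f\in H^1(\tau;\R^X): P_if=f\text{ on }s_i,\ i=1,2,3\},\\
H^1_0(\Omega)&=\{f\in H^1(\tau;\R^X): S_if=f\text{ on }s_i,\ i=1,2,3\}.
\end{align*}
Multiplication by a constant orthogonal matrix preserves both $\int|f|^2$ and $\int|\nabla f|^2$. Since $T$ maps $H^1(\Omega)$ onto $H^1(\Omega')$, it intertwines the Neumann Laplacians.

Choose checkerboard functions $c,c'$, which exist because trees are bipartite, and let $C,C'$ be the diagonal matrices with these entries. By definition $CS_iC=-P_i$ and $C'S_i'C'=-P_i'$. Thus the orthogonal matrix
\[
U=C'TC
\]
satisfies $US_i=S_i'U$. It maps $H^1_0(\Omega)$ onto $H^1_0(\Omega')$, and so intertwines the Dirichlet Laplacians. If $Tc=c'$, then $U\one=C'Tc=C'c'=\one$, and Equation~\eqref{eq.Q} gives $Q_\Omega=Q_{\Omega'}$.
\end{proof}

\begin{remark}
The extra hypothesis fails for the familiar seven-tile pairs, which come from the points and lines of the Fano plane. The incidence matrix $N$ of that plane satisfies $N^tN=2I$ on vectors of mean zero. By Schur's lemma, $T=\pm N/\sqrt2$ on these vectors. So $T$ cannot send a nonconstant rational vector to a rational vector. For the points and planes of projective $3$-space over $\F_2$, the number $2$ is replaced by $4$ and this obstruction disappears.
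\end{remark}

\section{The rotation method}\label{sec.rotation}

\noindent The torus action method \cite{Go,Sch,GHW} splits $L^2$ under a group of isometries and compares the summands by means of isometries between orbit spaces. The heat content involves only the invariant functions, so one orbit space is enough, and the group need not be abelian. The torus action method also requires corresponding orbits to have equal volumes. We will see that for the group $O(3)$ this requirement can be replaced by a symmetry of the orbit space.

Let $m\geq2$ and $n=m+2$. Given a unit vector $\nu\in\R^m$ and a number $R\geq0$, identify $\R^n$ with $\nu^\perp\times\R^3$ and define
\[
\ell(x)=R+\langle\nu,x\rangle\quad(x\in\R^m),\qquad
\Phi(y,z)=y+(|z|-R)\nu .
\]
Then $\ell(\Phi(y,z))=|z|$, and $\Phi$ identifies the orbit space of $O(3)$, acting on $z$, with the half-space $\{\ell\geq0\}$. For an open set $D\subset\R^m$, put
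\[
\Omega(D,\nu,R)=\Phi^{-1}(D)\subset\R^n .
\]

\begin{defn}\label{def.adm}
The pair $(\nu,R)$ is \emph{admissible} for $D$ if either
\begin{enumerate}
\item[(a)] $R>0$ and $\ell>0$ on $\overline D$, or
\item[(b)] $R=0$ and $D$ is invariant under the reflection in $\nu^\perp$.
\end{enumerate}
\end{defn}

\begin{thm}\label{thm.rotation}
Let $D\subset\R^m$ be a bounded open set that is invariant under a subgroup $\Gamma\subset O(m)$ acting irreducibly on $\R^m$. If $(\nu,R)$ and $(\nu',R)$ are admissible for $D$, then $\Omega(D,\nu,R)$ and $\Omega(D,\nu',R)$ have the same heat content.
\end{thm}

The vectors $\nu$ and $\nu'$ need not lie in the same $\Gamma$-orbit. Before giving the proof, we describe the Laplacian on invariant functions. In case (a), let $\kappa=4\pi$ and $\mathcal H=L^2(D)$. In case (b), let $\kappa=2\pi$ and let $\mathcal H\subset L^2(D)$ consist of the functions that are odd under the reflection. Every $O(3)$-invariant function on $\Omega=\Omega(D,\nu,R)$ has the form $f\circ\Phi$ with $f$ defined on $D$. In case (b) we take $f$ to be even.

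\begin{lem}\label{lem.J}
Let $(\nu,R)$ be admissible for an open set $D$, which may be unbounded. Then
\[
J\colon L^2(\Omega)^{O(3)}\to\mathcal H,\qquad J(f\circ\Phi)=\sqrt\kappa\,\ell f,
\]
is unitary, and $Je^{t\Delta_\Omega}=e^{t\Delta_D}J$.
\end{lem}

\begin{proof}
Polar coordinates in $z$ give
\[
\int_\Omega (f\circ\Phi)^2=4\pi\int_{D\cap\{\ell>0\}}\ell^2f^2=\kappa\int_D\ell^2f^2,
\]
so $J$ is unitary.

Next, $J$ maps $C_c^\infty(\Omega)^{O(3)}$ onto $C_c^\infty(D)\cap\mathcal H$. This is clear in case (a). In case (b), a smooth even function is a smooth function of $y$ and $\ell^2$ by Whitney's theorem \cite{Wh}. Hence $f\circ\Phi$ is smooth if and only if $f$ is. The smooth odd functions are exactly the products of $\ell$ with smooth even functions, and the claim follows.

For such test functions we have, since $\Delta\ell=0$,
\[
|\nabla(\ell f)|^2=\ell^2|\nabla f|^2+\operatorname{div}(f^2\ell\,\nabla\ell).
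\]
The divergence integrates to zero. Therefore
\[
\int_\Omega|\nabla(f\circ\Phi)|^2=\kappa\int_D\ell^2|\nabla f|^2=\int_D|\nabla J(f\circ\Phi)|^2 .
\]
Averaging over $O(3)$ shows that $C_c^\infty(\Omega)^{O(3)}$ is dense in $H^1_0(\Omega)^{O(3)}$. Likewise, taking odd parts in case (b), $C_c^\infty(D)\cap\mathcal H$ is dense in $H^1_0(D)\cap\mathcal H$. Thus $J$ identifies the closed quadratic forms of the two Dirichlet Laplacians on the reducing subspaces $L^2(\Omega)^{O(3)}$ and $\mathcal H$. It follows that $J$ intertwines the semigroups.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm.rotation}]
Write $B_t(f,h)=\langle e^{t\Delta_D}f,h\rangle_{L^2(D)}$ and $x_\nu=\langle\nu,x\rangle$. Since $J\one=\sqrt\kappa\,\ell$, Lemma~\ref{lem.J} gives
\begin{equation}\label{eq.reduce}
Q_{\Omega(D,\nu,R)}(t)=\kappa\big(R^2B_t(\one,\one)+2RB_t(\one,x_\nu)+B_t(x_\nu,x_\nu)\big).
\end{equation}
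The symmetric form $B_t$ is $\Gamma$-invariant. So $\nu\mapsto B_t(\one,x_\nu)$ is an invariant linear form on $\R^m$, and it vanishes by irreducibility. Similarly, $\nu\mapsto B_t(x_\nu,x_\nu)$ is an invariant quadratic form. Its eigenspaces are invariant, so it is a multiple of $|\nu|^2$. Hence the right side of~\eqref{eq.reduce} is the same for all unit vectors $\nu$.
\end{proof}

\begin{rems}\
\begin{enumerate}
\item The map $J$ is the classical substitution $u\mapsto ru$ for radial functions on $\R^3$. Averaging a weight such as $x_\nu^2$ over a larger reflection group has counterparts in the work of An, Yu and Yu on dimension data \cite{AYY}, and in that of Edelman and La Croix on random matrices \cite{EL}.
\item With $O(k)$ in place of $O(3)$, the substitution produces the potential $(k-1)(k-3)/(4\ell^2)$, which depends on $\nu$. This is why the method begins in dimension four.
\end{enumerate}
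\end{rems}

\section{Examples}\label{sec.examples}

\subsection{Examples using the Sunada method}

\begin{thm}\label{thm.polygons}
There are two noncongruent simply connected plane polygons that are isoheat, Dirichlet isospectral and Neumann isospectral. For every $n\geq3$, their products with a sufficiently large cube of dimension $n-2$ have the same properties.
\end{thm}

Isospectral pairs with fifteen tiles, based on projective $3$-space over $\F_2$, appear in \cite{BCDS}. We claim no novelty for the isospectrality of the pair below. The point is that its checkerboard function is preserved. We construct the patterns first and then place them in the plane.

\subsubsection{Two patterns with fifteen tiles}
Let $\F_4=\{0,1,a,b\}$, so that $a+b=ab=1$. Write $\bar x=x^2$ and $\Tr x=x+\bar x$. On $V=\F_4^2$, viewed as a vector space over $\F_2$, define
\[
q(x,y)=x\bar x+y\bar y,\qquad
\omega\big((x,y),(x',y')\big)=\Tr(x\bar x'+y\bar y').
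\]
Then $\omega$ is a nondegenerate alternating form, and
\begin{equation}\label{eq.polar}
q(u+v)=q(u)+q(v)+\omega(u,v).
\end{equation}
Let $X=V\smallsetminus\{0\}$ and $c=(-1)^q$. The function $c$ equals $-1$ at the six points with exactly one nonzero coordinate. Hence $\sum_Vc=4$ and $\sum_Xc=3$.

Put $w_1=(1,a)$ and $w_2=(b,a)$, and define linear involutions of $V$ by
\begin{gather*}
g_i(v)=g_i'(v)=v+\omega(v,w_i)w_i\qquad(i=1,2),\\
g_3(x,y)=(bx+ay,\,ax+by),\qquad g_3'(x,y)=(ax+by,\,bx+ay).
\end{gather*}
The transvections $g_1,g_2$ preserve $\omega$, and the matrix of $g_3'$ is the conjugate transpose of that of $g_3$. Consequently
\begin{equation}\label{eq.dual}
\omega(g_i'u,g_iv)=\omega(u,v)\qquad(i=1,2,3).
\end{equation}
Writing $xy$ for the point $(x,y)$, the permutations of $X$ are
\begin{align*}
g_1&=(a0\ \ ba)(b0\ \ aa)(01\ \ 1b)(0b\ \ 11),\\
g_2&=(10\ \ aa)(a0\ \ 1a)(01\ \ bb)(0b\ \ b1),\\
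g_3&=(10\ \ ba)(a0\ \ 1b)(b0\ \ a1)(01\ \ ab)(0a\ \ b1)(0b\ \ 1a).
\end{align*}
The graph has $14$ edges, and Table~\ref{tab} shows that all $15$ points can be reached from $a0$. It is therefore a tree. Each transposition exchanges a point where $c=-1$ with a point where $c=1$. Thus $g$ is a gluing pattern with checkerboard function $c$.

The involution $\iota(x,y)=(b\bar x,b\bar y)$ preserves $q$ and $\omega$, exchanges $w_1$ and $w_2$, and conjugates $g_3$ to $g_3'$. So it conjugates $(g_1',g_2',g_3')$ to $(g_2,g_1,g_3)$. Hence $g'$ is isomorphic to $g$ with the colors $1$ and $2$ interchanged, and $c$ is a checkerboard function for $g'$ too.

\begin{lem}\label{lem.T}
The matrix
\[
T_{uv}=\tfrac14(-1)^{\omega(u,v)}+\tfrac1{12}\qquad(u,v\in X)
\]
is orthogonal and satisfies $TP_i=P_i'T$ and $Tc=c$.
\end{lem}

\begin{proof}
The intertwining relations follow from~\eqref{eq.dual}. Each row has seven entries $\frac13$ and eight entries $-\frac16$, so its squared norm is $\frac79+\frac8{36}=1$. For $u\neq u'$, the pair $(\omega(u,v),\omega(u',v))$ equals $(0,0)$ for three points $v\in X$, and takes each other value four times. The inner product of two distinct rows is therefore $\frac39-\frac8{18}+\frac4{36}=0$. Finally, by~\eqref{eq.polar},
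\[
\sum_{v\in V}(-1)^{\omega(u,v)}c(v)=c(u)\sum_{v\in V}c(u+v)=4c(u).
\]
(This is the standard computation showing that $q$ is a bent function \cite{Ro}.) Removing the term $v=0$, we get $(Tc)(u)=\frac14(4c(u)-1)+\frac3{12}=c(u)$.
\end{proof}

\subsubsection{Isospectral and isoheat polygons}
Let $\tau_0$ be the triangle with $A_1=(1,0)$, $A_2=(0,1)$ and $A_3=(0,0)$. Reflecting a copy of $\tau_0$ in $s_1$, $s_2$ or $s_3$ replaces the opposite vertex by $2A_3-A_1$, $2A_3-A_2$ or $A_1+A_2-A_3$, respectively. Place the tile $a0$ at $\tau_0$. For each other tile, Table~\ref{tab} lists the colors along the path from $a0$, read from left to right, and the vertex added in the last step.

\begin{table}[ht]
\centering
\begin{tabular}{llr@{\qquad\qquad}llr}
path & tile & vertex & path & tile & vertex\\ \hline
$1$ & $ba$ & $(-1,0)$ & $231$ & $11$ & $(1,-2)$\\
$13$ & $10$ & $(-1,1)$ & $232$ & $b1$ & $(2,-1)$\\
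$132$ & $aa$ & $(-2,1)$ & $2323$ & $0a$ & $(2,0)$\\
$1321$ & $b0$ & $(-1,2)$ & $3$ & $1b$ & $(1,1)$\\
$13213$ & $a1$ & $(-2,2)$ & $31$ & $01$ & $(1,2)$\\
$2$ & $1a$ & $(0,-1)$ & $312$ & $bb$ & $(2,1)$\\
$23$ & $0b$ & $(1,-1)$ & $313$ & $ab$ & $(0,2)$
\end{tabular}
\medskip
\caption{The pattern $g$ unfolded from $\tau_0$.}\label{tab}
\end{table}

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=1.5]
\draw[thick] (0,0)--(0,-1)--(1,-2)--(1,-1)--(2,-1)--(2,0)--(1,0)--(1,1)--(2,1)--(1,2)--(0,2)--(0,1)--(-1,1)--(-1,2)--(-2,2)--(-2,1)--(-1,0)--cycle;
\draw[dashed,thin] (0,0)--(0,1)--(1,0)--(0,0) (0,1)--(-1,0)--(-1,1)--(-2,1)--(-1,2)
 (1,0)--(0,-1)--(1,-1)--(1,0)--(2,-1) (0,1)--(1,1)--(1,2)--(0,1);
\foreach \x/\y/\lab in {1/1/a0,-1/1/ba,-2/2/10,-4/2/aa,-4/4/b0,-5/5/a1,1/-1/1a,2/-2/0b,2/-4/11,4/-2/b1,5/-1/0a,2/2/1b,2/4/01,4/4/bb,1/5/ab}
 \node at (\x/3,\y/3) {\scriptsize $\lab$};
\end{tikzpicture}
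\caption{The polygon $\Omega(g,\tau_0)$. Making one leg of the tile slightly longer, or the other leg instead, gives an isoheat pair.}
\end{figure}

\begin{proof}[Proof of Theorem~\ref{thm.polygons}]
The glued disk has $17$ vertices. For the tile $\tau_0$, it maps simplicially to the triangulation of the plane generated by reflections in the sides of $\tau_0$. The three vertices of $\tau_0$ and the fourteen in Table~\ref{tab} are distinct, so $(g,\tau_0)$ is embedded.

A map of a finite simplicial complex that is affine on each simplex is injective exactly when disjoint simplices have disjoint images. This is an open condition. Hence $(g,\tau)$ is embedded for all $\tau$ close to $\tau_0$. Let $\tau^*$ be $\tau$ with the labels $1$ and $2$ interchanged. Up to congruence, $\tau^*$ is also close to $\tau_0$. So $(g',\tau)$ is embedded, and $\Omega(g',\tau)$ is congruent to $\Omega(g,\tau^*)$. By Theorem~\ref{thm.sunada} and Lemma~\ref{lem.T}, the polygons $\Omega=\Omega(g,\tau)$ and $\Omega'=\Omega(g',\tau)$ are isoheat, Dirichlet isospectral and Neumann isospectral.

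Let $\alpha_i$ be the angle of $\tau$ at $A_i$, and choose $\tau$ with $\alpha_1\neq\alpha_2$. A corner of $\Omega$ with angle less than $\pi/3$ belongs to a single tile and has type $A_1$ or $A_2$. That tile is a leaf of the tree, attached by an edge of color $1$ or $2$. The leaves have paths $13213$, $231$, $2323$, $312$ and $313$. So there are exactly two such corners: one of angle $\alpha_1$ near $(1,-2)$, and one of angle $\alpha_2$ near $(2,1)$.

For the tile $\tau_0$, the vertex $(-2,2)$ is at distance $5$ from $(1,-2)$, while every vertex is within $\sqrt{17}$ of $(2,1)$. Thus for $\tau$ close to $\tau_0$, exactly one corner of $\Omega$ has angle less than $\pi/3$ and lies at distance more than $9/2$ from some point of $\Omega$. Its angle is $\alpha_1$. The same description singles out a corner of $\Omega'$ with angle $\alpha_2$. Hence the polygons are not congruent.

Under Cartesian products heat contents multiply and eigenvalues add. So $\Omega\times(0,h)^{n-2}$ and $\Omega'\times(0,h)^{n-2}$ are isoheat and isospectral. For large $h$, the factor $\R^{n-2}$ is the top eigenspace of the covariance matrix of the uniform measure on either product. A congruence of the products would preserve this direction and so induce a congruence of $\Omega$ with $\Omega'$.
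\end{proof}

\subsection{Examples using the rotation method}
Let $n\geq4$ and $m=n-2$. Let $\Gamma$ be the group of signed permutations of the standard basis $e_1,\dots,e_m$. It acts irreducibly on $\R^m$ and contains the reflections in the hyperplanes orthogonal to
\[
\nu_0=e_1\qquad\text{and}\qquad\nu_1=(e_1+e_2)/\sqrt2 .
\]
For $\eps>0$, consider the $\Gamma$-invariant convex domain
\[
D_\eps=\Big\{x\in\R^m:|x|^2+\eps\sum_{i=1}^m x_i^4<1\Big\}.
\]
Let $\rho\in(0,1)$ solve $\rho^2+\eps\rho^4=1$. Then
\begin{equation}\label{eq.cube}
B(0,\rho)\subset D_\eps\subset(-\rho,\rho)^m,
\end{equation}
and the boundary points of $D_\eps$ nearest the origin are exactly the points $\pm\rho e_i$. In particular, every orthogonal symmetry of $D_\eps$ belongs to $\Gamma$.

\subsubsection{Strictly convex analytic domains}
For $\xi=(y,z)\in\R^{n-3}\times\R^3$, put
\[
F_0(\xi)=|z|^4+\sum_{i=1}^{n-3}y_i^4,\qquad
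F_1(\xi)=\tfrac12|z|^4+3|z|^2y_1^2+\tfrac12y_1^4+\sum_{i=2}^{n-3}y_i^4 .
\]

\begin{thm}\label{thm.convex}
For every $n\geq4$ and $\eps>0$, the domains
\[
K_j=\{\xi\in\R^n:|\xi|^2+\eps F_j(\xi)<1\},\qquad j=0,1,
\]
are isoheat and noncongruent. They are convex, and their boundaries are real analytic with positive principal curvatures. For all sufficiently small $\eps$, they are not Dirichlet isospectral.
\end{thm}

\begin{proof}
Let $\Phi_j$ be the map $\Phi$ for the pair $(\nu_j,0)$. Use the basis $e_2,\dots,e_m$ of $\nu_0^\perp$ and the basis $(e_1-e_2)/\sqrt2,e_3,\dots,e_m$ of $\nu_1^\perp$. Then $F_j$ is the pullback of $\sum x_i^4$ by $\Phi_j$, and $|\Phi_j(\xi)|=|\xi|$. Thus $K_j=\Omega(D_\eps,\nu_j,0)$, and the two domains are isoheat by Theorem~\ref{thm.rotation}.

The function $\sum x_i^4$ is convex and is even in the coordinate $\langle\nu_j,x\rangle$. It is therefore nondecreasing in that coordinate where the coordinate is nonnegative. Since $|z|$ is convex, so is $F_j$. The polynomial $|\xi|^2+\eps F_j$ thus has positive definite Hessian, and its only critical point is $0$. This gives the assertions about the boundary.

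Both domains have centroid $0$, so a congruence would preserve the set of boundary points nearest to $0$. This set is $\Phi_j^{-1}\{\pm\rho e_1,\dots,\pm\rho e_m\}$. For $j=0$ it consists of one $2$-sphere and $2m-2$ points. For $j=1$ it consists of two $2$-spheres and $2m-4$ points. So $K_0$ and $K_1$ are not congruent.

For the last assertion we use Hadamard's formula for a multiple Dirichlet eigenvalue \cite[Section~2.5]{He}. Suppose that a smooth boundary moves with outward normal velocity $W$, and that the $u_k$ form an orthonormal basis of an eigenspace. The right derivatives of the corresponding eigenvalues are then the eigenvalues of the matrix $-\int W\,\partial_Nu_k\,\partial_Nu_l$, where $\partial_N$ is the normal derivative and the integral is over the boundary.

At $\eps=0$ both domains are the unit ball, and $W=-F_j/2$. The eigenvalue $\lambda_2=\dots=\lambda_{n+1}$ of the ball has orthonormal eigenfunctions whose normal derivatives are a fixed nonzero multiple of $\xi_1,\dots,\xi_n$. Up to a positive factor depending only on $n$, the matrix is therefore $\int_{S^{n-1}}F_j\,\xi_k\xi_l$. By homogeneity we may integrate against the standard Gaussian measure $\gamma$ instead. Integration by parts gives
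\[
\int F_j\,\xi_k\xi_l\,d\gamma=\tfrac18(\Delta^2F_j)\,\delta_{kl}+\tfrac12\,\partial_k\partial_l\Delta F_j .
\]
Now
\[
\Delta F_0=20|z|^2+12|y|^2,\qquad
\Delta F_1=16|z|^2+24y_1^2+12\sum_{i\geq2}y_i^2 .
\]
Thus $\Delta^2F_0=\Delta^2F_1$, and the largest eigenvalues of the two matrices differ by $24-20$. It follows that $\lambda_{n+1}(K_0)<\lambda_{n+1}(K_1)$ for small $\eps>0$.
\end{proof}

\subsubsection{Continuous families}

\begin{thm}\label{thm.family}
Fix $n\geq4$ and $\eps>0$. The domains $\Omega_\nu=\Omega(D_\eps,\nu,2)\subset\R^n$, for $\nu\in S^{n-3}$, are mutually isoheat. They have real analytic boundary and are diffeomorphic to $B^{n-2}\times S^2$. If $\Omega_\nu$ and $\Omega_{\nu'}$ are congruent, then $\nu'\in\Gamma\nu$. In particular, the unit vectors with positive, strictly increasing coordinates parametrize an $(n-3)$-dimensional family of pairwise noncongruent isoheat domains.
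\end{thm}

\begin{proof}
Since $D_\eps$ lies in the unit ball, $\ell\geq1$ on its closure. So every pair $(\nu,2)$ is admissible, and Theorem~\ref{thm.rotation} applies. The map $(y,z)\mapsto(\Phi(y,z),z/|z|)$ is a real analytic diffeomorphism from $\{z\neq0\}$ onto $\{\ell>0\}\times S^2$. It carries $\Omega_\nu$ to $D_\eps\times S^2$.

The map $\Phi$ sends a ball $B(\xi,\rho)$ onto $B(\Phi(\xi),\rho)\cap\{\ell\geq0\}$. As $D_\eps$ does not meet $\{\ell=0\}$, we have $B(\xi,\rho)\subset\Omega_\nu$ if and only if $B(\Phi(\xi),\rho)\subset D_\eps$. By~\eqref{eq.cube}, this happens exactly when $\Phi(\xi)=0$. So the centers of the balls of radius $\rho$ contained in $\Omega_\nu$ form the sphere $\{y=0,\ |z|=2\}$.

A congruence from $\Omega_\nu$ to $\Omega_{\nu'}$ must match these spheres. It therefore has the form $(y,z)\mapsto(Ay,A'z)$, where $A\colon\nu^\perp\to\nu'^\perp$ is a linear isometry and $A'\in O(3)$. Extend $A$ to $\R^m$ by setting $A\nu=\nu'$. Passing to the orbit spaces gives $AD_\eps=D_\eps$, and hence $A\in\Gamma$.
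\end{proof}

\subsubsection{Domains with different topology}

\begin{thm}\label{thm.top}
For every $n\geq4$ there are isoheat domains in $\R^n$ with real analytic boundary, one with $2n-4$ boundary components and the other with $2n-5$. They are not homotopy equivalent.
\end{thm}

\begin{proof}
Let $D$ be the open unit ball of $\R^m$ with the $2m$ closed balls of radius $1/10$ about the points $\pm e_i/2$ removed. By Theorem~\ref{thm.rotation}, $\Omega(D,\nu_0,0)$ and $\Omega(D,\nu_1,0)$ have the same heat content. They are connected, because the two halves into which either mirror cuts $D$ are connected.

Each is the unit ball of $\R^n$ with some disjoint cavities. A small ball centered on the mirror $\nu_j^\perp$ gives a round cavity. Two small balls exchanged by the reflection give a single cavity $\overline B{}^m\times S^2$, whose boundary is connected since $m\geq2$. For $\nu_0$ there are $2m-2$ cavities of the first kind and one of the second. For $\nu_1$ there are $2m-4$ and two. Counting the outer sphere, we obtain $2m$ and $2m-1$ boundary components. By Alexander duality, the rank of $H_{n-1}$ is the number of cavities, so the homotopy types differ.
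\end{proof}

\section{Distance and chord length distributions}\label{sec.chords}

\noindent The rotation method also applies to heat flow in the whole space. The \emph{distance distribution} of a bounded open set $\Omega$ is the image of Lebesgue measure on $\Omega\times\Omega$ under $(\xi,\eta)\mapsto|\xi-\eta|$. If $\Omega$ is convex, its \emph{chord length distribution} is the image of the motion invariant measure on the lines $L$ meeting $\Omega$ under $L\mapsto\operatorname{length}(L\cap\Omega)$.

\begin{thm}\label{thm.chords}
Under the hypotheses of Theorem~\ref{thm.rotation} with $R=0$, the sets $\Omega(D,\nu,0)$ and $\Omega(D,\nu',0)$ have the same distance distribution. The convex domains $K_0$ and $K_1$ of Theorem~\ref{thm.convex} also have the same chord length distribution.
\end{thm}

\begin{proof}
Apply Lemma~\ref{lem.J} to the open set $\R^m$, and to the indicator function of $\Omega=\Omega(D,\nu,0)$ in $L^2(\R^n)^{O(3)}$. We obtain
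\[
(4\pi t)^{-n/2}\int_\Omega\int_\Omega e^{-|\xi-\eta|^2/4t}\,d\xi\,d\eta
=2\pi\,\big\langle e^{t\Delta_{\R^m}}(x_\nu\one_D),\,x_\nu\one_D\big\rangle_{L^2(\R^m)} .
\]
The right side is a $\Gamma$-invariant quadratic form in $\nu$, so it is constant on unit vectors. By uniqueness of the Laplace transform, the distance distributions agree.

For convex $\Omega$ and integers $k\geq0$, the classical chord power formula \cite[Section~8.6]{SW} states that
\[
\int_\Omega\int_\Omega|\xi-\eta|^k\,d\xi\,d\eta
=c_{n,k}\int\operatorname{length}(L\cap\Omega)^{n+k+1}\,dL,
\]
where $c_{n,k}>0$ depends only on $n$ and $k$. Let $\mu_j$ be the chord length distribution of $K_j$. The compactly supported measures $s^{n+1}d\mu_0(s)$ and $s^{n+1}d\mu_1(s)$ then have the same moments, and so are equal. A line that meets an open set does so in positive length. Hence neither $\mu_j$ has mass at $0$, and $\mu_0=\mu_1$.
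\end{proof}

\end{document}
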